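# The Exact Exponent of the Vote Distribution for the Sznajd Model on a Pseudo-fractal Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Sznajd election model on the pseudo-fractal scale-free network gave a power law for the number of candidates with $v$ votes, with fitted exponents near $1$ and $1.3$. We determine the exponent rigorously for a low density of candidates. After a campaign of length $T$ it equals $1+\beta(T/\ln\ln v)$, where $\beta$ is an explicit function that is the same for every switching factor $\xi>1$. The exponent decreases continuously from $\ln3/\ln2$ to $1$. The hyperbolic law $1/v$ holds for long campaigns, $T\gg\ln\ln v$, and fails for shorter ones.

## 1 Introduction

Many social networks have a degree distribution with a power-law tail $k^{-\gamma}$ and short distances between their nodes [1]. Their hubs govern how anything spreads on them: an outbreak first reaches the best-connected nodes and then cascades down to the others [2].

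Deterministic graphs share these features and allow exact calculations. The pseudo-fractal of Dorogovtsev, Goltsev and Mendes [3], also called the $(1,2)$-flower [4], has $\gamma=1+\ln3/\ln2$. Its degrees and distances are known exactly.

In the Sznajd model [5], two neighbors who agree pass their opinion to the people around them. Bernardes, Stauffer and Kertész [6] turned this rule into an election model and reproduced the law $N(v)\propto1/v$ seen in Brazil [7]. González, Sousa and Herrmann [8] simulated it on the pseudo-fractal, with an adjustable switching factor $\xi$. They found a slope near $-1$ after 20 iterations. With a higher density of candidates and 5 iterations they found a slope near $-1.3$, as in Indian data.

The analytical work we know of concerns other settings. Slanina and Lavička [9] argued that $1/v$ is a long-lived transient of a single-site rule on the complete graph. The word-of-mouth model of Fortunato and Castellano [10] is a branching process, whose tail was studied in [11]. The related network model of Travieso and Costa [12] was studied by simulation. To our knowledge, no exponent has been proved for the pair rule on a scale-free network.

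In the next section we describe the network and the election and state a formula for the exponent. We then prove it, first for an isolated candidate and then for many competing ones. The proof uses standard large-deviation methods [13] and a $(\min,+)$ recursion of the type familiar from random metrics on hierarchical graphs [14].

## 2 Models and Results

Start from one edge. In each generation, every edge receives a *child*, a new node joined to both of its ends. Generation 1 is a triangle, and generation $n$ has $3^n$ edges and $N=(3^n+3)/2$ nodes. We write $d_u$ for the degree of $u$. The following facts are immediate from the construction.

- An edge created $m$ generations ago has *age* $m$. Its $m$ children have degrees $2,4,\dots,2^m$. Its ends have at most one other common neighbor. That neighbor and the two ends have degree at least $2^m$.
- A node of degree $d\ge4$ has $d/2$ neighbors of degree 2.
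- Every cycle of length at least 4 has a chord. A subgraph has at most twice as many edges as nodes.

A *cell of depth $j$* is an edge of age at least $j$, together with everything grown from it in the last $j$ generations. The ends of this edge are the *poles* of the cell $C$, denoted $\partial C$. The other nodes are *interior*, and the poles separate them from the rest of the network. A cell of depth $j+1$ consists of three cells of depth $j$ placed on the sides of a triangle.

Each edge $e$ thus defines a *nested sequence* of cells $e=C_0\subset C_1\subset\dots\subset C_n$. If $e$ is uniform, the steps of this sequence are independent. With probability $1/3$ each, a step keeps both poles, replaces the first, or replaces the second. A new pole is adjacent to both old ones.

### 2.1 Elections with many candidates

We place $M$ candidates on distinct, uniformly chosen nodes, their *seeds*. All other nodes are undecided. Put $q_u=d_u^{-1/\xi}$, with $1<\xi<\infty$. Each node $u$ has a Poisson clock of rate 1. When it rings, $u$ chooses a uniform neighbor $w$, and the following happens.

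- If $u$ and $w$ support the same candidate, they form an *agreeing pair*. Each neighbor of $u$ is convinced with probability $q_u$, and each neighbor of $w$ with probability $q_w$, all independently.
- If $u$ has a candidate and $w$ is undecided, $w$ is convinced with probability $q_u$.
- Otherwise nothing changes.

This is the rule of [8] with random sequential updating in continuous time. One unit of time corresponds to one iteration.

For $x\ge0$, define $J(x)\in(0,\ln\frac32]$ by

$$x=\int_{J(x)}^{\ln(3/2)}\left[\ln\frac{2}{(3e^{-\ell}-1)(3e^{-\ell}-2)}\right]^{-1}d\ell ,\tag{1}$$

and put

$$\beta(x)=\min_{0\le r\le x}\frac{J(x-r)}{\ln3-J(r)},\qquad\beta(\infty)=0 .\tag{2}$$

Both functions are continuous and strictly decreasing, and $J/\ln3\le\beta\le J/\ln2$. The integrand in (1) is $2/(9\ell)+O(1)$ near $\ell=0$. Hence

$$\beta(0)=\frac{\ln(3/2)}{\ln2}=\gamma-2,\qquad\beta(x)\asymp e^{-9x/2}\quad(x\to\infty).$$

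Write $K=\ln v$ and $K'=\ln(N/M)$. We call the election *dilute* if

$$K'\ge20K\qquad\text{and}\qquad\ln^2(K'/2)-\ln^2(5K)\ge10\,T.\tag{3}$$

When $T/\ln\ln v\to x<\infty$, it suffices that $M/N\le v^{-C}$ with $C=20e^{5x}$.

**Theorem.** *Fix $\xi\in(1,\infty)$, $\omega>0$ and $x\in[0,\infty]$. Let $v\to\infty$ with $1\le T\le v^{o(1)}$ and $T/\ln\ln v\to x$, and assume (3). The number $V$ of votes of a given candidate at time $T$ satisfies*

$$P(V\ge v)=v^{-\beta(x)+o(1)},\qquad P(v\le V\le v^{1+\omega})=v^{-\beta(x)+o(1)} .$$

*If also $M\ge v^2$, then with probability tending to 1 the same estimates hold for the observed fractions of candidates in a single election.*

After division by the bin size, as in [6, 8], this reads

$$N(v)\propto v^{-\alpha},\qquad\alpha=1+\beta\!\left(\frac{T}{\ln\ln v}\right).$$

Formula (2) has a simple meaning. A candidate uses time $(x-r)\ln\ln v$ to climb to a pole of depth $k$, which has probability about $e^{-kJ(x-r)}$. In the remaining time the opinion descends to about $3^ke^{-kJ(r)}$ voters.

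### 2.2 Distances between generations

For a uniform edge, let $H_m=\operatorname{dist}(\partial C_j,\partial C_{j+m})$. The two current poles are either equally far from $\partial C_j$, or their distances differ by one. The first state passes to the second with probability $2/3$. The second passes to the first with probability $1/3$, and exactly then $H$ increases by one. Therefore $H_m/m\to2/9$ almost surely.

The transform $Ee^{-sH_m}$ is generated by the matrix

$$\begin{pmatrix}1/3&2/3\\e^{-s}/3&2/3\end{pmatrix}.$$

Its top eigenvalue is $\mu=e^{-L(s)}$, where

$$L(s)=-\ln\frac{3+\sqrt{1+8e^{-s}}}{6}.$$

For $s\ge0$ the eigenvector $(2/3,\mu-1/3)$ has entries in $[1/3,2/3]$, so

$$e^{-mL(s)}\le Ee^{-sH_m}\le2e^{-mL(s)}.\tag{4}$$

The function $L$ increases from $0$ to $\ln\frac32$. Let $G(\lambda)=\int_0^1L(\lambda/t)\,dt$. Then $G'(\lambda)=\int_\lambda^\infty L'(s)\,ds/s$ decreases from $\infty$ to $0$, and integration by parts gives $G-\lambda G'=L$. Substituting $\ell=L(s)$ in the equation $G'(\lambda)=r$ gives (1). Thus

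$$J(r)=\sup_{\lambda\ge0}\,[G(\lambda)-\lambda r].\tag{5}$$

Cut a nested sequence of depth $k$ into $B$ blocks at the depths $k_i=\lfloor ik/B\rfloor$. The distances $h_i=\operatorname{dist}(\partial C_{k_{i-1}},\partial C_{k_i})$ are independent. Define

$$X=\sum_{i=2}^B\frac{h_i}{k_i},\qquad Y=\sum_{i=2}^B\frac{h_i}{k_{i-1}} .$$

**Lemma 1.** *(a) For all $r\ge0$ and $k\ge B$, we have $P(X\le r)\le3^Be^{-k(J(r)-1/B)}$.*

*(b) Fix $r\ge0$ and $\varepsilon>0$. If $B$ is large enough, then $P(Y\le r+\varepsilon)\ge e^{-k(J(r)+\varepsilon)}$ for all large $k$.*

*Proof.* (a) Blocks have length at least $k/B-1$. Markov's inequality for $e^{-\lambda kX}$ and (4) give

$$P(X\le r)\le3^B\exp\Big(\lambda kr-\frac kB\sum_{i=2}^BL(\lambda B/i)\Big).$$

Since $L$ is increasing and $2\ln\frac32<1$, the sum is at least $BG(\lambda)-1$. Now use (5).

(b) For $r=0$, use that a given pole survives $k$ steps with probability $(2/3)^k$. For $r>0$, choose $\lambda$ with $G'(\lambda)=r$. Under the law tilted by $e^{-sH_m}$, (4) and Chernoff's bound give $H_m/m\to L'(s)$ in probability. Undoing the tilt,

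$$P\big(H_m\le(L'(s)+o(1))m\big)\ge e^{-m[L(s)-sL'(s)]-o(m)} .$$

Apply this in block $i$ with $s_i=\lambda B/(i-1)$. The resulting bound on $Y$ is $\sum_iL'(s_i)/(i-1)+o(1)$, a Riemann sum for $G'(\lambda)=r$. The cost per unit of $k$ is $B^{-1}\sum_i[L(s_i)-s_iL'(s_i)]+o(1)$, a Riemann sum for $G(\lambda)-\lambda r=J(r)$. ∎

### 2.3 A speed limit for convincing

Attach to each ring in advance the chosen neighbor $w$, and one coin for each neighbor of $u$ and each neighbor of $w$. When $w$ is undecided, use the coin of $u$ for its neighbor $w$. Let $I_t$ be the set of supporters of a candidate who runs alone with these clocks and coins. This set only grows. Until Section 2.6 we study $I_t$.

A node *speaks* when it belongs to an agreeing pair or convinces an undecided neighbor. The seed counts as speaking at time 0. Every supporter has spoken or is adjacent to a node that has.

For a directed edge $(u,w)$, let $E_{uw}$ consist of two kinds of rings:

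- rings of $w$ in which the coin for the chosen neighbor succeeds;
- rings that select an edge $wz$, where $z$ is $u$ or a common neighbor of $u$ and $w$.

An edge $wz$ is selected at rate $1/d_w+1/d_z$. So if $uw$ has age at least $m$, the rate of $E_{uw}$ satisfies

$$R_{uw}\le\rho_m:=1+2^{-m/\xi}+(m+3)2^{-m}.\tag{6}$$

A *chain* is a self-avoiding path $u_0,\dots,u_\ell$ with times $t_1<\dots<t_\ell$ such that $t_i\in E_{u_{i-1}u_i}$. It *lasts* $t_\ell-t_1$.

**Lemma 2.** *Every node that has spoken by time $T$ is the end of a chain in $[0,T]$ that starts at the seed.*

*Proof.* Suppose $w$ first speaks at time $t$. Let $A$ be the set of earlier speakers, which is connected by induction. Since $w$ is a supporter, it has a neighbor in $A$. It suffices to find a neighbor $u\in A$ with $t\in E_{uw}$.

If $w$ convinces an undecided node, any neighbor in $A$ will do. If $w$ pairs with $z\in A$, take $u=z$. If $w$ pairs with $z\notin A$, then $z$ also has a neighbor in $A$. Take a shortest path from $w$ to $z$ through $A$. Together with $wz$ it forms a cycle without chords, hence a triangle. Its third node is the required $u$. ∎

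**Lemma 3.** *Fix $\delta\in(0,1)$ and consider a cell of large depth $k$. Outside an event of probability $k^{-\delta k/2}$, the following holds. Every chain in $[0,e^k]$ from a node $u$ to a node $w$ that stays in a subcell of depth $j\ge\delta k$ lasts at least*

$$\big(\operatorname{dist}(u,w)-\delta k\big)\frac{\ln k}{(1+\delta)j}.$$

*Proof.* Put $\theta=(1+\delta)j$, and give each path the weight $\prod(R/\theta)$ over its edges. Let $\Phi_i$ be the largest total weight of the self-avoiding paths from one pole to the other in a cell of depth $i$. Such a path is the pole edge or passes through exactly one child of that edge. So

$$\Phi_i\le\rho_i/\theta+\sum_{p<i}\Phi_p^2 .$$

Choose $m_0$ with $\rho_{m_0}\le1+\delta/4$. For $i<m_0$ we have $\Phi_i=O(1/\theta)$. For $i\ge m_0$ and large $\theta$ we then have $\Phi_i\le\Psi_i$, where

$$\Psi_{m_0}=(1+\delta/2)/\theta,\qquad\Psi_{i+1}=\Psi_i+\Psi_i^2 .$$

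Since $1/\Psi_{i+1}\ge1/\Psi_i-1$, for $i\le j$ we get $1/\Psi_i\ge\theta/(1+\delta/2)-j\ge\delta\theta/6$. Thus $\Phi_i\le C/\theta<1$ for all $i\le j$, with $C=C(\delta)$.

Split the subcell repeatedly into three until neither $u$ nor $w$ is interior to any piece. At most two splits are needed at each depth, so there are at most $4j+1$ pieces. A self-avoiding path from $u$ to $w$ crosses some of these pieces from pole to pole, in an order determined by the set of pieces crossed. Poles are adjacent, so it crosses at least $D=\operatorname{dist}(u,w)$ pieces. The total weight of these paths is therefore at most $2^{4j+1}(C/\theta)^D$. Note that $D\le2k+1$.

By the Mecke formula, the mean number of chains along a given path of $\ell$ edges within an interval of length $t$ is

$$\frac{t^\ell}{\ell!}\prod R\le e^{\theta t}\prod(R/\theta).$$

Take $t=(D-\delta k)\ln k/\theta$, which we may assume positive. A chain lasting less than $t$ lies in one of $2ke^k$ fixed intervals of length $t+1/k$. The probability that such a chain exists is at most

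$$2ke^{k+2}\,k^{D-\delta k}\,2^{4k+1}\Big(\frac{C}{\delta k}\Big)^{D}\le C_1^k\,k^{-\delta k}.$$

There are only exponentially many choices of the subcell, $u$ and $w$. ∎

To apply this to a nested sequence, cut an outward chain at its first visits to the poles of the cells. Cut an inward chain at its last visits to them. In both cases, the part between $\partial C_j$ and $\partial C_{j'}$, with $j<j'$, stays in $C_{j'}$.

**Corollary 4.** *(a) Fix $\varepsilon$ and $B$. In a cell of depth $k^*$, the following holds outside an event of probability $e^{-ck^*\ln k^*}$, where $c>0$. For every nested sequence in the cell of depth $k\in[k^*/5,k^*]$, every chain in $[0,e^{k^*}]$ joining $C_{k_1}$ and $\partial C_k$, in either direction, lasts at least $(X-\varepsilon)\ln k^*$.*

*(b) Let $k\to\infty$ and $k'\ge3k/2$, and take the nested sequence of a uniform edge. With probability tending to 1, every chain in $[0,e^k]$ from $\partial C_{k'}$ to $C_k$ lasts at least $(\frac19-o(1))(\ln^2k'-\ln^2k)$.*

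*Proof.* (a) Add the bounds of Lemma 3 over the blocks $2,\dots,B$. The sum is at least $(X-O(\delta B^2))\ln k^*$. Take $\delta$ small.

(b) Cut $[k,k']$ at depths $j_i$ whose successive ratios lie in $[1+\delta,1+3\delta]$. The distance across a block is at least the corresponding increment of $H$, minus 1. By the strong law for $H$, with probability tending to 1 every block has distance at least $(\frac29-\delta)(j_i-j_{i-1})$. Apply Lemma 3 to each $C_{j_i}$ with $\delta^2$ in place of $\delta$. The failure probabilities sum to $o(1)$. The durations sum to at least

$$\Big(\frac29-O(\delta)\Big)\int_k^{k'}\frac{\ln t}{t}\,dt .$$

Let $\delta\to0$. ∎

### 2.4 Hubs attain the speed limit

Call a node *saturated* when it and all its neighbors are supporters. Put $\eta=1-1/\xi>0$. The next two lemmas hold from any initial set of supporters.

**Lemma 5.** *A node $z$ of large degree $d$ is saturated within time $d^{-\eta/3}$ of first belonging to an agreeing pair, except with probability $\exp(-d^{\eta/3})$.*

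*Proof.* Each agreeing pair containing $z$ gives $z$ one round of fresh coins with success probability $d^{\eta-1}$. After $p$ rounds, the number of degree-2 neighbors reached by these coins is binomial with mean at least $\frac14\min(pd^\eta,d)$. It is at least half of this value except with probability $\exp(-d^\eta/32)$.

Each such neighbor pairs with $z$ at rate at least $1/2$. Outside these exceptions, the wait for the next round is dominated by an exponential variable of rate $\min(pd^\eta,d)/16$.

Consider $\lceil d^{1-\eta/2}\rceil$ rounds. The sum of the exponential variables has mean $O(d^{-\eta/2})$, and all rates are at least $d^\eta/16$. By Chernoff's bound the sum exceeds $d^{-\eta/3}$ with probability at most $\exp(-cd^{2\eta/3})$. These rounds miss some neighbor with probability at most $d\exp(-d^{\eta/2})$. ∎

**Lemma 6.** *Fix $\delta\in(0,1)$. There is $c>0$ such that the following holds for large $k$. If $u$ is saturated and $uw$ has age at least $k$, then $w$ is saturated within time $(1+\delta)\ln k/k$, except with probability $\exp(-k^c)$.*

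*Proof.* We first reduce the claim to a first-passage problem. Put $b=\lceil\sqrt k\rceil$. In the cell of depth $k$ on $uw$, the pole edges of the subcells of depth $b$ form a *skeleton*. It is a copy of generation $k-b$ of the network.

For a directed skeleton edge $(y,z)$, consider the rings in which one of the $b$ youngest children of $yz$ chooses $z$. They form a Poisson process of rate $\rho=1-2^{-b}$. Different directed edges give independent processes. Let $S(y)$ be the saturation time of $y$, and let $W_{yz}$ be the wait from $S(y)$ to the next such ring.

The $W_{yz}$ are independent exponential variables of rate $\rho$. To see this, fix numbers $t_{yz}\ge0$. For each directed edge, multiply the indicator that no ring has yet occurred in $(S(y),S(y)+t_{yz}]$ by $e^{\rho\tau}$, where $\tau$ is the elapsed part of that interval. These are bounded martingales of finite variation with no common jumps, so their product has mean 1. Hence $P(W_{yz}>t_{yz}\text{ for all }(y,z))=\prod e^{-\rho t_{yz}}$.

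At time $S(y)+W_{yz}$, both $z$ and the ringing child are supporters, because both are neighbors of $y$. So they form an agreeing pair. Put $\Delta=2^{-b\eta/3}$. By Lemma 5, except with probability $3^k\exp(-1/\Delta)$, every directed skeleton edge satisfies

$$S(z)\le S(y)+W_{yz}+\Delta.\tag{7}$$

Now we estimate passage times. Let $f_m$ be the distribution function of the smallest total $W$-weight from one pole to the other in generation $m$. Write $f*f$ for the distribution function of a sum of two independent copies. The three-cell decomposition gives

$$1-f_{m+1}=(1-f_m)(1-f_m*f_m).\tag{8}$$

Let $a_\ell(m)$ count the self-avoiding paths of $\ell$ edges between the poles of generation $m$. Then $a_\ell(m+1)=a_\ell(m)+\sum_{i=1}^{\ell-1}a_i(m)a_{\ell-i}(m)$, and induction gives

$$m(m-1)\cdots(m-\ell+2)\le a_\ell(m)\le m^{\ell-1}.\tag{9}$$

Choose $\kappa\in(0,1/6)$ with $(1-\kappa)^2(1+\delta/4)>1$. For large $k$ and small $s$, we have $f_0(s)\ge(1-\kappa)s$. If $f_m(s)<\kappa$, then $f_i<\kappa$ on $[0,s]$ for all $i\le m$. There (8) gives $f_{i+1}\ge f_i+(1-\kappa)f_i*f_i$, so by induction

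$$f_m(s)\ge\sum_\ell(1-\kappa)^{2\ell-1}a_\ell(m)\frac{s^\ell}{\ell!}.$$

For fixed $t>0$, take $s=t\ln m/m$ and keep the single term $\ell=\lceil(1-\kappa)^2t\ln m\rceil$. By (9) and Stirling's formula, whether or not $f_m(s)<\kappa$,

$$f_m(t\ln m/m)\ge\min\{\kappa,\ m^{(1-\kappa)^2t-1-o(1)}\}.$$

Set $m=\lceil(1-\delta/8)k\rceil$ and $s=(1+\delta/2)\ln m/m$, so that $s\le(1+3\delta/4)\ln k/k$. Using the last bound with $t=1+\delta/4$ and with $t=\delta/4$ gives

$$(f_i*f_i)(s)\ge\kappa\,m^{\delta/8-1}\qquad\text{for all }i\ge m .$$

Iterating (8) from $m$ to $k-b$ yields $1-f_{k-b}(s)\le\exp(-c'k^{\delta/8})$.

Finally, by (9), a path with at least $k$ edges and weight at most $s$ exists with probability at most $\sum_{\ell\ge k}k^{\ell-1}s^\ell/\ell!\le e^{-k}$. Outside all these exceptions, (7) shows that $w$ is saturated within time $s+k\Delta\le(1+\delta)\ln k/k$. ∎

### 2.5 Votes of an isolated candidate

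Give the seed the nested sequence of a uniformly chosen incident edge. Each edge is chosen with probability at most $1/N\le2\cdot3^{-n}$. Upper bounds for uniform edges therefore apply to the seed with an extra factor 2.

For $1\le g<n$, the seed has degree $2^g$ with probability $3^{n-g}/N\ge3^{-g}$. In that case it is adjacent to both poles of $C_g$, and the steps above depth $g$ are independent and uniform.

**Proposition 7.** *Let $T\ge1$, $T/\ln K\to x<\infty$ and $n\ge5K+1$.*

*(a) $P(|I_T|\ge v)\le v^{-\beta(x)+o(1)}$.*

*(b) For some $c>0$, the set $I_T$ lies in the interior of $C_{\lceil5K\rceil}$ except with probability $v^{-\beta(x)-c}$.*

*(c) If $1\le g=o(K)$, then $P(|I_T|\ge v,\ d_{\rm seed}=2^g)\ge v^{-\beta(x)-o(1)}$.*

*Proof of (b).* Fix a small $\varepsilon$ and $B\ge1/\varepsilon$, and put $k^*=\lceil2K\rceil$. We may assume the conclusion of Corollary 4(a) in $C_{k^*}$, since it fails with probability smaller than any power of $1/v$. Let $X_k$ be the value of $X$ for the seed's sequence up to depth $k$.

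If a pole of $C_{k^*}$ speaks by time $T$, then Lemma 2 forces $X_{k^*}\le x+2\varepsilon$. By Lemma 1(a), letting $\varepsilon\to0$, a pole speaks with probability at most $v^{-2J(x)+o(1)}$. Otherwise $I_T\subset C_{k^*}$.

A pole of $C_{k^*}$ is still a pole of $C_{\lceil5K\rceil}$ with probability $O((2/3)^{3K})=O(v^{-1.2})$. Since $\beta(x)\le J(x)/\ln2<\min\{2J(x),0.6\}$, (b) follows.

*Proof of (a).* We may now assume that $I_T\subset C_{k^*}$. Each $C_{k+1}$ consists of $C_k$ and two *side cells* of depth $k$. The cell $C_{\lfloor K/2\rfloor}$ has at most $v^{0.6}$ nodes. So if $|I_T|\ge v$, some side cell $S$ of depth $k\in[k^*/5,k^*)$ has at least $v/(5K)$ interior supporters. Then at least $v/(10K)$ edges $e$ of $S$ have an end that has spoken.

The chain to such an end first reaches $\partial C_k$ and then descends from $\partial S$ to $e$. Let $X(e)$ be the value of $X$ for the sequence from $e$ up to $S$. By Corollary 4(a),

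$$X_k+X(e)\le y:=x+3\varepsilon .$$

Lemma 1(a), read as a count of the edges of $S$, gives

$$\frac{v}{10K}\le3^B\,3^k\,e^{-k(J(y-X_k)-\varepsilon)} .$$

By (2), $J(X_k)\ge\beta(y)\,[\ln3-J(y-X_k)]$. Combining the last two inequalities, for large $v$,

$$kJ(X_k)\ge K(\beta(y)-2\varepsilon).$$

Since $J$ is continuous and decreasing, Lemma 1(a) bounds the probability of this event by $2\cdot3^Be^{\varepsilon k}v^{-\beta(y)+2\varepsilon}$. Sum over $k<k^*$ and let $\varepsilon\to0$.

*Proof of (c).* Suppose the seed has degree $2^g$, and fix a pole $a$ of $C_g$. The seed convinces $a$ during $[0,\frac14]$ and pairs with it during $[\frac14,\frac12]$ with probability at least $c\,8^{-g}$. If $d_a$ is at least a fixed positive power of $v$, Lemma 5 shows that $a$ is saturated at time 1 with probability at least $\frac c2\,8^{-g}=v^{-o(1)}$.

For $x=0$, require that $a$ remain a pole up to depth $\lceil\log_2v\rceil$. This has probability at least $v^{-\beta(0)-o(1)}$ and gives $d_a\ge v$, as needed.

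For $x>0$, fix $x'\in(0,x)$ and let $r$ attain the minimum in $\beta(x')$. Take $\varepsilon$ small and $B\ge1/\varepsilon$ large. Let $k$ be the least integer with

$$3^ke^{-k(J(r)+2\varepsilon)}\ge4v .\tag{10}$$

Require that $a$ remain a pole up to depth $k_1$, and that the seed's sequence of depth $k$ satisfy $Y\le x'-r+\varepsilon$. By Lemma 1(b), this has probability at least $e^{-k(J(x'-r)+2\varepsilon)}$. Condition also on $a$ being saturated at time 1.

*Climbing.* Block $i$ can be crossed along $h_i$ pole edges, each of age at least $k_{i-1}$. At most $B+1$ further edges are needed to change between the two poles of a cell. Apply Lemma 6 successively along this path of $O(k)$ edges. With probability $1-o(1)$, a pole of $C_k$ is saturated by time

$$1+(1+\varepsilon)(x'-r+\varepsilon)\ln k+o(1).$$

*Descending.* Call an edge of $C_k$ *good* if its own sequence has $h_1=0$ and $Y\le r+\varepsilon$. By Lemma 1(b) and (10), there are at least $4v$ good edges. One end of a good edge is a pole of its cell of depth $k_1$. The same path argument saturates that end within the further time $(1+\varepsilon)(r+\varepsilon)\ln k+o(1)$, with probability $1-o(1)$ uniformly in the edge.

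By Markov's inequality, with probability $1-o(1)$ at least $2v$ edges then have both ends in the set of supporters. This gives at least $v$ supporters. For small $\varepsilon$ the total time is less than $T$. The probability of the whole event is at least

$$v^{-o(1)}e^{-k(J(x'-r)+2\varepsilon)}\ge v^{-\beta(x')-O(\varepsilon)-o(1)} .$$

Let $\varepsilon\to0$ and then $x'\to x$. ∎

### 2.6 Competition between candidates

We now prove the Theorem. We may assume $\omega\le1$. Condition (3) gives $n\ge18K$, so Proposition 7 applies both to $v$ and to $v^{1+\omega}$.

Construct the election, and the isolated process of every candidate, from the same clocks and coins. Induction over the rings gives two facts. The supporters of a candidate always lie in that candidate's isolated set. If the isolated set at time $T$ is disjoint from those of all rivals, it is exactly the set of supporters.

The first fact and Proposition 7(a) give the upper bounds for $x<\infty$. For $x=\infty$ they are trivial.

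For the lower bounds, put $k=\lceil5K\rceil$ and $k'=\lfloor K'/2\rfloor$. Let $\mathcal L_T$ be the event that $I_T$ lies in the interior of $C_k$ and $v\le|I_T|\le v^{1+\omega}$.

*Finite $x$.* Subtract from Proposition 7(c) the bound (b) and the bound (a) at $v^{1+\omega}$. Both are of smaller order, because $\beta(x)>0$. For any $1\le g=o(K)$ we obtain

$$P(\mathcal L_T,\ d_{\rm seed}=2^g)\ge v^{-\beta(x)-o(1)}.\tag{11}$$

*Infinite $x$.* Take $g=\lceil\xi\log_2T\rceil=o(K)$, fix $x'\in(0,\infty)$, and put $T'=x'\ln K$. A lone seed of degree $2^g$ convinces someone at rate $2^{-g/\xi}\le1/T$. So it is still alone at time $T-T'$ with probability at least $e^{-1}$. The Markov property and (11) at time $T'$ give $P(\mathcal L_T)\ge v^{-\beta(x')-o(1)}$. Letting $x'\to\infty$ gives $P(\mathcal L_T)\ge v^{-o(1)}$.

*Rivals.* On $\mathcal L_T$, a rival's isolated set can meet $I_T$ only if that rival has a speaker in $C_k$. By Lemma 2, one of two things must then happen:

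1. A rival seed lies in $C_{k'}$.
2. Some chain in $[0,T]$ goes from $\partial C_{k'}$ to $C_k$ and meets $C_k$ only at its last node.

Given $\mathcal L_T$, the first event has probability at most $3^{k'}M/(N-1)=o(1)$.

The event $\mathcal L_T$ depends only on the position of the seed within $C_k$ and on the rings of the interior nodes of $C_k$. The second event depends only on the position of $C_k$ in the network and on the rings of the other nodes. Conditioning on $\mathcal L_T$ therefore leaves $C_k$ uniform and those rings unchanged in law. By Corollary 4(b) and (3), with probability $1-o(1)$ any such chain would last at least $(\frac{10}9-o(1))T>T$. So the second event also has conditional probability $o(1)$. Hence

$$P(v\le V\le v^{1+\omega})\ge(1-o(1))P(\mathcal L_T)\ge v^{-\beta(x)-o(1)} .$$

*A single election.* Let $M\ge v^2$, and let $Z$ be the fraction of candidates for which $\mathcal L_T$ holds. Given the seeds, these events are independent for candidates in different cells of depth $k$. Thus

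$$\operatorname{Var}Z\le1/M+O(3^k/N)=O(v^{-2}),$$

while $EZ\ge v^{-0.6}$. So $Z/EZ\to1$ in probability. The fraction of candidates for which $\mathcal L_T$ holds but a rival interferes has mean $o(EZ)$. Markov's inequality removes them, and it also gives the upper bounds for the observed fractions. ∎

The assumption $\xi>1$ is needed. For $\xi=1$ a ring convinces at most two nodes on average, so $EV\le e^{2T}$. For finite $x$ this gives $P(V\ge v)\le v^{-1+o(1)}$, a steeper decay than any in the Theorem.

## 3 Conclusions

We determined the exponent of the vote distribution for dilute Sznajd elections on the pseudo-fractal. It equals $1+\beta(T/\ln\ln v)$, with $\beta$ given by (1) and (2). Short campaigns give $\gamma-1=\ln3/\ln2$, because a large vote then comes from starting next to a hub. Longer campaigns give every value between this and 1. The excess over 1 decays exponentially in $T/\ln\ln v$, so a nearly hyperbolic law appears without tuning any parameter.

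The switching factor does not affect the exponent as long as $\xi>1$. A hub is saturated much faster than it is reached, and it is reached through nodes of low degree at a rate that does not depend on $\xi$ to leading order.

The two slopes fitted in [8] lie in the closed range found here, and the shorter campaign has the steeper slope, as the Theorem suggests. We claim no quantitative agreement, since $\ln\ln v$ is below 3 at the simulated sizes. Our bins $[v,v^{1+\omega}]$ also do not resolve individual factors of two. Finer corrections, and densities of candidates too high for (3), remain open.

## References

[1] R. Albert and A.-L. Barabási, Rev. Mod. Phys. **74**, 47 (2002).

[2] M. Barthélemy, A. Barrat, R. Pastor-Satorras and A. Vespignani, Phys. Rev. Lett. **92**, 178701 (2004).

[3] S. N. Dorogovtsev, A. V. Goltsev and J. F. F. Mendes, Phys. Rev. E **65**, 066122 (2002).

[4] H. D. Rozenfeld, S. Havlin and D. ben-Avraham, New J. Phys. **9**, 175 (2007).

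[5] K. Sznajd-Weron and J. Sznajd, Int. J. Mod. Phys. C **11**, 1157 (2000).

[6] A. T. Bernardes, D. Stauffer and J. Kertész, Eur. Phys. J. B **25**, 123 (2002).

[7] R. N. Costa Filho, M. P. Almeida, J. S. Andrade Jr. and J. E. Moreira, Phys. Rev. E **60**, 1067 (1999).

[8] M. C. González, A. O. Sousa and H. J. Herrmann, *Opinion formation on a deterministic pseudo-fractal network*, arXiv:cond-mat/0307537.

[9] F. Slanina and H. Lavička, Eur. Phys. J. B **35**, 279 (2003).

[10] S. Fortunato and C. Castellano, Phys. Rev. Lett. **99**, 138701 (2007).

[11] *On the power-law tails of vote distributions in proportional elections*, arXiv:1601.07060.

[12] G. Travieso and L. da F. Costa, *The spread of opinions and proportional voting*, arXiv:physics/0603044.

[13] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998).

[14] M. Khristoforov, V. Kleptsyn and M. Triestino, *Stationary random metrics on hierarchical graphs via (min,+)-type recursive distributional equations*, arXiv:1310.6116.
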